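\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\veps}{\varepsilon}
\newcommand{\pk}{\mathcal P(K)}
\newcommand{\N}{\mathbf N_\pi}
\newcommand{\udim}{\overline{\dim}}
\newcommand{\ldim}{\underline{\dim}}
\newcommand{\usmall}{\udim^{\,q}_{*,\pi,B}}
\newcommand{\ubig}{\udim^{\,*,q}_{\pi,B}}
\newcommand{\lsmall}{\ldim^{q}_{*,\pi,B}}
\newcommand{\lbig}{\ldim^{*,q}_{\pi,B}}
\newcommand{\tloc}{\tau_{\pi,\mathrm{loc}}}
\newcommand{\tmax}{\tau_{\pi,\mathrm{loc,max}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A (Myjak and Rudnicki)}
\newtheorem*{thmB}{Theorem B (Olsen)}

\title[Multifractal box dimensions of typical measures]{A short proof of Bayart's theorem on the multifractal box dimensions of typical measures}
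\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bayart determined the upper multifractal box dimensions of a Baire typical probability measure on a compact subset of $\mathbb R^d$. We give a short and self-contained proof of his theorem. The open sets of measures whose density is needed can be chosen convex, so that only Dirac masses have to be approximated.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Position of the problem}
This note concerns a question left open by J.~Myjak and R.~Rudnicki \cite{MR02} and settled by F.~Bayart \cite{Bay12}: what are the upper box dimensions of a typical measure?

Fix a nonempty compact set $K\subset\mathbb R^d$, and give the space $\pk$ of its Borel probability measures the weak topology. A property is \emph{typical} if it holds on a dense $G_\delta$ subset of $\pk$. By Baire's theorem, a countable conjunction of typical properties is typical. Balls are open, and sets whose measure is taken are Borel. Open subsets of $K$ are understood in the relative topology, and \emph{the letters $U$ and $V$ always denote nonempty open subsets of $K$}.

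With $\udim_B$ standing for the upper box dimension of a set, the \emph{small} and \emph{big upper box dimensions} of $\mu\in\pk$ are
\[
\udim_{*,B}(\mu)=\inf_{\mu(E)>0}\udim_B(E),\qquad
\udim^{\,*}_{B}(\mu)=\lim_{\veps\to0}\ \inf_{\mu(E)>1-\veps}\udim_B(E).
\]

\begin{thmA}
For a typical $\mu\in\pk$,
\[
\inf_U\udim_B(U)\le\udim_{*,B}(\mu)\le\udim^{\,*}_B(\mu)\le\udim_B(K).
\]
\end{thmA}

Bayart replaced these bounds by exact values.

\begin{theorem}[Bayart]\label{thm:box}
For a typical $\mu\in\pk$,
\[
\udim_{*,B}(\mu)=\inf_U\udim_B(U),\qquad
\udim^{\,*}_B(\mu)=\sup_V\inf_{U\subset V}\udim_B(U).
\]
\end{theorem}

\subsection{Multifractal box dimensions}
A weighted form of the question was raised by L.~Olsen \cite{Ols11}. Let $\pi$ be a Borel probability measure whose support is $K$. For $E\subset K$, $q\in\mathbb R$ and $r>0$, put
\[
\N^q(E,r)=\inf\Big\{\sum_i\pi\big(B(x_i,r)\big)^q;\ x_i\in K,\ E\subset\bigcup_iB(x_i,r)\Big\}.
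\]
The \emph{upper multifractal box dimension} of $E$, written $\udim^{\,q}_{\pi,B}(E)$ in \cite{Bay12}, is
\[
\Delta_q(E)=\limsup_{r\to0}\frac{\log\N^q(E,r)}{-\log r}.
\]
It gives rise to two dimensions of a measure,
\[
\usmall(\mu)=\inf_{\mu(E)>0}\Delta_q(E),\qquad
\ubig(\mu)=\lim_{\veps\to0}\ \inf_{\mu(E)>1-\veps}\Delta_q(E),
\]
and to the \emph{local} and \emph{maximal local upper moment scalings} of $\pi$,
\[
\tloc(q)=\inf_U\Delta_q(U),\qquad \tmax(q)=\sup_V\inf_{U\subset V}\Delta_q(U).
\]
In \cite{Bay12} these two quantities are written with balls in place of open sets. The values are the same, because $\Delta_q$ is monotone and the balls form a base.

The measure $\pi$ is \emph{doubling} if, for some $A\ge1$,
\begin{equation}\label{eq:doubling}
\pi\big(B(x,2r)\big)\le A\,\pi\big(B(x,r)\big)\qquad(x\in K,\ r>0).
\end{equation}
In that case one obtains the same $\Delta_q(E)$ by requiring the centres $x_i$ to lie in $E$. Indeed, if $y\in E\cap B(x,r)$, then $B(x,r)\subset B(y,2r)\subset B(x,4r)$.

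\begin{thmB}
If $\pi$ is doubling, then for a typical $\mu\in\pk$,
\[
\tloc(q)\le\usmall(\mu)\le\ubig(\mu)\le\Delta_q(K)
\]
for all $q\le0$, and for all $q\in\mathbb R$ when $K$ has no isolated point.
\end{thmB}

\subsection{Statement of the main results}
Our purpose is a simpler proof of the main theorem of \cite{Bay12}, which is Theorem 1.2 there.

\begin{theorem}[Bayart]\label{thm:main}
Assume that $\pi$ is doubling. Then a typical $\mu\in\pk$ satisfies, simultaneously for all $q\in\mathbb R$,
\[
\usmall(\mu)=\tloc(q),\qquad\ubig(\mu)=\tmax(q).
\]
\end{theorem}

The difficulty lies in the lower bounds, since different parts of $K$ may display their dimension at different scales. In \cite{Bay12}, a weighted packing with its own scale is placed near every point. These packings are mixed in all possible proportions, and a residual set is built from small balls around the mixtures. One then works back from a set of positive measure to one of the packings, which has to be moved into that set.

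Here convexity does this work. Lemma \ref{lem:null} reduces the problem to finding \emph{one} measure in \emph{one} open set, and one scale is enough for that. The outcome is that, for a typical measure, every set of dimension less than $t$ lies, up to a null set, in the union of the \emph{open} sets of dimension less than $t$. Both lower bounds follow at once, and the same lemma serves for the upper bounds. We do not need the comparison between packing and covering dimensions, the dilation lemma, the density lemma for mixtures or the convexity of $q\mapsto\Delta_q(E)$, all of which are used in \cite{Bay12}. The passage to all $q$, which there involves an exceptional set of discontinuities, becomes a Lipschitz estimate.

Several ingredients are borrowed. The cut-off functions in Lemma \ref{lem:null} and the weighted point masses in Lemma \ref{lem:mass} are those of \cite[Sections 2 and 3.2]{Bay12}; see \cite{Bay13} for a related construction with equal weights. Lemma \ref{lem:mass} is a one-scale form of the mass distribution principle. The idea of reducing to countably many $q$ is already in \cite{Ols11}. Lemma \ref{lem:classical} is classical, see \cite[Section 3]{DF64}. Testing the density of a convex set of measures on Dirac masses is also an old device, used for instance in the theory of sets of uniqueness \cite{KL87}.

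\medskip

For completeness we include the results of \cite{Bay12} on the lower dimensions. Replacing $\limsup$ by $\liminf$ in the definition of $\Delta_q$ gives $\ldim^q_{\pi,B}(E)$, and hence $\lsmall(\mu)$ and $\lbig(\mu)$. Put
\[
w_q(U,r)=\frac{\log\inf_{x\in U}\pi\big(B(x,r)\big)^q}{-\log r},\qquad
\sigma_q(V)=\sup_{\substack{n\ge1\\U_1,\dots,U_n\subset V}}\liminf_{r\to0}\ \max_{i\le n}w_q(U_i,r).
\]

\begin{theorem}[Bayart]\label{thm:lower}
Let $\pi$ be any Borel probability measure with support $K$. A typical $\mu\in\pk$ satisfies, for all $q\in\mathbb R$,
\[
\lbig(\mu)=\sigma_q(K),\qquad
\liminf_{r\to0}w_q(K,r)\le\lsmall(\mu)\le\inf_V\sigma_q(V).
\]
\end{theorem}

This restates Theorems 1.3 and 1.4 of \cite{Bay12}. In the notation used there, the three quantities $\sigma_q(K)$, $\liminf_r w_q(K,r)$ and $\inf_V\sigma_q(V)$ are $-q$ times $\overline D_{\pi,\rm unif}(-\infty)$, $\overline D_{\pi,\max}(-\infty)$ and $\overline D_{\pi,\rm unif,max}(-\infty)$ if $q>0$. If $q<0$, they are $-q$ times $\underline D_{\pi,\rm unif}(+\infty)$, $\underline D_{\pi,\min}(+\infty)$ and $\underline D_{\pi,\rm unif,min}(+\infty)$. For this theorem we only condense Bayart's argument.

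\subsection{Organization of the paper}
Section \ref{sec:prelim} contains the convexity lemma. Theorems \ref{thm:main} and \ref{thm:box} are proved in Section \ref{sec:upper}. Section \ref{sec:lower} gives Theorem \ref{thm:lower} and plays no part in the proof of the main theorem.

\section{Preliminaries}\label{sec:prelim}

We use the following textbook facts (see \cite[Chapter 11]{Dud02} and \cite[Chapter II]{Par67}). The weak topology of $\pk$ is given by the complete metric
\[
L(\mu,\nu)=\sup\Big\{\Big|\int f\,d\mu-\int f\,d\nu\Big|;\ |f|\le1,\ f\text{ is $1$-Lipschitz}\Big\}.
\]
The finitely supported measures are dense, and $\mu\mapsto\mu(U)$ is lower semicontinuous for every open set $U$.

For $E\subset K$ and $r>0$, write $E(r)=\{x\in K;\ \dist(x,E)<r\}$.

\begin{lemma}\label{lem:null}
Let $\mathcal E$ be a nonempty family of Borel subsets of $K$. Suppose that for every $V$ and every $\veps>0$ there are $\nu\in\pk$ and $r\in(0,1]$ with
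\[
\nu(V)=1\qquad\text{and}\qquad\sup_{E\in\mathcal E}\nu\big(E(r)\big)<\veps.
\]
Then a typical $\mu\in\pk$ vanishes on every member of $\mathcal E$.
\end{lemma}

\begin{proof}
For $r\in(0,1]$, define
\[
\Phi_r(\mu)=\sup_{E\in\mathcal E}\int\max\Big(0,\,1-\frac{\dist(x,E)}r\Big)\,d\mu(x),
\]
so that $\sup_E\mu(E)\le\Phi_r(\mu)\le\sup_E\mu(E(r))$. As a supremum of affine $(1/r)$-Lipschitz functions of $\mu$, the function $\Phi_r$ is convex and continuous. It decreases when $r$ decreases. Hence
\[
\mathcal G_\veps=\bigcup_{0<r\le1}\{\mu\in\pk;\ \Phi_r(\mu)<\veps\}
\]
is a nested union of open convex sets, and is itself open and convex.

Given $x\in K$ and $\eta>0$, the hypothesis for $V=K\cap B(x,\eta)$ provides $\nu\in\mathcal G_\veps$ with $L(\nu,\delta_x)\le\eta$. So the closure of $\mathcal G_\veps$ contains the Dirac masses. Being convex, it contains all finitely supported measures, and therefore equals $\pk$. Every measure in the dense $G_\delta$ set $\bigcap_n\mathcal G_{1/n}$ vanishes on all $E\in\mathcal E$.
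\end{proof}

\begin{lemma}\label{lem:classical}
\begin{enumerate}
\item A typical $\mu\in\pk$ has support $K$.
\item If $\Omega$ is a dense open subset of $K$, a typical $\mu\in\pk$ satisfies $\mu(\Omega)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $\{\mu;\ \mu(U)>0\}$ is open. It is dense, since it contains $(1-\lambda)\mu+\lambda\delta_x$ for all $\mu\in\pk$, $x\in U$ and $0<\lambda<1$. Let $U$ run through a countable base.

(2) Apply Lemma \ref{lem:null} to $\mathcal E=\{K\setminus\Omega\}$, with $\nu=\delta_x$ for some $x\in V\cap\Omega$ and with $r$ small.
\end{proof}

\section{The typical upper multifractal box dimensions}\label{sec:upper}

In this section $\pi$ satisfies \eqref{eq:doubling}. Since $\N^q(\cdot,r)$ is monotone and subadditive, $\Delta_q$ is monotone and $\Delta_q(E\cup F)=\max(\Delta_q(E),\Delta_q(F))$.

\subsection{Coverings and doubling measures}
The doubling condition enters through two estimates.

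\begin{lemma}\label{lem:lip}
For every $\mu\in\pk$, the four quantities in Theorem \ref{thm:main} are finite and depend continuously on $q$.
\end{lemma}

\begin{proof}
Let $s=\log_2A$. Iterating \eqref{eq:doubling} until the radius exceeds $\diam K$, we find $c>0$ such that $cr^s\le\pi(B(x,r))\le1$ for all $x\in K$ and $r\le1$. Thus, for $q\le q'$ and $r\le1$,
\[
(cr^s)^{q'-q}\,\N^q(E,r)\le\N^{q'}(E,r)\le\N^q(E,r).
\]
For nonempty $E$, the function $q\mapsto\Delta_q(E)$ is therefore $s$-Lipschitz, and $\Delta_0(E)\in[0,d]$. These two properties pass to infima, suprema and limits.
\end{proof}

\begin{lemma}\label{lem:mass}
For every $q\in\mathbb R$, every $V$ and every $r>0$, there is $\nu\in\pk$ with $\nu(V)=1$ and
\[
\N^q(V,4r)\ \nu\big(E(r)\big)\le A^{3|q|}\,\N^q(E,r)\qquad\text{for all }E\subset K.
\]
\end{lemma}

\begin{proof}
Let $Z$ be a maximal subset of $V$ whose points are at least $4r$ apart. It is finite, and the balls $B(z,4r)$, $z\in Z$, cover $V$. Set
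\[
S=\sum_{z\in Z}\pi\big(B(z,4r)\big)^q\ge\N^q(V,4r),\qquad
\nu=\frac1S\sum_{z\in Z}\pi\big(B(z,4r)\big)^q\,\delta_z.
\]
Let $(B(x_i,r))_i$ be a cover of $E$ with centres in $K$. Each $z\in Z\cap E(r)$ lies in some $B(x_i,2r)$, and no such ball contains two points of $Z$. For this index $i$ we have $B(x_i,r)\subset B(z,4r)\subset B(x_i,8r)$, whence $\pi(B(z,4r))^q\le A^{3|q|}\pi(B(x_i,r))^q$. Summing over $z$ gives $S\,\nu(E(r))\le A^{3|q|}\sum_i\pi(B(x_i,r))^q$. It remains to take the infimum over covers.
\end{proof}

By Lemma \ref{lem:lip}, a measure which satisfies the equalities of Theorem \ref{thm:main} for rational $q$ satisfies them for all $q$. \emph{We may therefore fix $q$.} For $t\in\mathbb R$, consider the open set
\[
\Omega_t=\bigcup\{U;\ \Delta_q(U)<t\}.
\]

\subsection{The lower bounds}

\begin{proposition}\label{prop:key}
Let $t\in\mathbb R$. For a typical $\mu\in\pk$, every Borel set $E\subset K$ with $\Delta_q(E)<t$ satisfies $\mu(E\setminus\Omega_t)=0$.
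\end{proposition}

\begin{proof}
For $n\ge1$, let $\mathcal E_n$ be the family of Borel sets $E\subset K\setminus\Omega_t$ such that
\[
\N^q(E,r)\le r^{-t+2/n}\qquad\text{for all }r<1/n.
\]
If $\Delta_q(E)<t$, then $E\setminus\Omega_t$ belongs to some $\mathcal E_n$. So it suffices to check the hypothesis of Lemma \ref{lem:null} for each $\mathcal E_n$. Let $V$ and $\veps>0$ be given.

If $V$ contains a point $x$ of $\Omega_t$, take $\nu=\delta_x$ and $r\le1$ with $K\cap B(x,r)\subset\Omega_t$. Then $\nu(E(r))=0$ for all $E\in\mathcal E_n$.

Otherwise $\Delta_q(V)\ge t$, so there are arbitrarily small $r<1/n$ with $\N^q(V,4r)\ge r^{-t+1/n}$. For such an $r$, the measure $\nu$ of Lemma \ref{lem:mass} satisfies
\[
\sup_{E\in\mathcal E_n}\nu\big(E(r)\big)\le A^{3|q|}r^{1/n},
\]
which is less than $\veps$ when $r$ is small enough.
\end{proof}

By Proposition \ref{prop:key} and Lemma \ref{lem:classical}, a typical $\mu$ has support $K$ and satisfies, for every rational $t$:
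\begin{itemize}
\item[(a)] $\mu(E)\le\mu(\Omega_t)$ whenever $\Delta_q(E)<t$;
\item[(b)] $\mu(\Omega_t)=1$ if $\Omega_t$ is dense in $K$.
\end{itemize}
We fix such a measure for the rest of the section, and $t$ denotes a rational number.

If $t<\tloc(q)$, then $\Omega_t$ is empty. By (a), every set of positive measure has $\Delta_q(E)\ge t$. Hence $\usmall(\mu)\ge\tloc(q)$.

If $t<\tmax(q)$, there is a $V$ such that $\Delta_q(U)>t$ for all $U\subset V$. This $V$ is disjoint from $\Omega_t$, and $\mu(V)>0$. By (a), every set with $\mu(E)>1-\mu(V)$ has $\Delta_q(E)\ge t$. Hence $\ubig(\mu)\ge\tmax(q)$.

\subsection{The upper bounds}
Since $\mu(U)>0$ for every $U$, we have $\usmall(\mu)\le\tloc(q)$.

If $t>\tmax(q)$, then every $V$ contains some $U$ with $\Delta_q(U)<t$. So $\Omega_t$ is dense, and $\mu(\Omega_t)=1$ by (b). Given $\veps>0$, choose a compact set $E\subset\Omega_t$ with $\mu(E)>1-\veps$. Finitely many open sets with $\Delta_q(U)<t$ cover $E$, so $\Delta_q(E)<t$. Hence $\ubig(\mu)\le\tmax(q)$, and Theorem \ref{thm:main} is proved.\qed

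\medskip

For $q=0$, all the weights are equal to $1$ and $\Delta_0=\udim_B$. Lemma \ref{lem:mass} then holds with no reference to $\pi$, and Lemma \ref{lem:lip} is not needed. So the same argument proves Theorem \ref{thm:box} for every $K$.

\section{The typical lower multifractal box dimensions}\label{sec:lower}

We now prove Theorem \ref{thm:lower}, without assuming that $\pi$ is doubling.

\subsection{The lower bounds}
A cover of a nonempty set has at least one ball, so $\lsmall(\mu)\ge\liminf_r w_q(K,r)$ for every $\mu$.

Next, let $\mu$ have support $K$. Given $U_1,\dots,U_n$, choose $y_i\in U_i$ and $\rho>0$ with $K\cap B(y_i,2\rho)\subset U_i$. A set $E$ with $\mu(E)>1-\min_i\mu(B(y_i,\rho))$ meets every $B(y_i,\rho)$. For $r<\rho$, any cover of $E$ by balls of radius $r$ centred in $K$ thus has a centre in each $U_i$. Therefore $\ldim^q_{\pi,B}(E)\ge\liminf_r\max_iw_q(U_i,r)$, and $\lbig(\mu)\ge\sigma_q(K)$ for all $q$.

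\subsection{The upper bounds}
Fix a sign $\theta\in\{-1,1\}$, a set $V$ and a real number $t>\sigma_\theta(V)$. We claim that, for a typical $\mu$ and every $l\ge1$, there is a Borel set $E\subset K$ with
\begin{equation}\label{eq:claim}
\mu(V\setminus E)\le2^{-l}\qquad\text{and}\qquad\ldim^q_{\pi,B}(E)\le|q|\,t\quad\text{whenever }\theta q\ge0.
\end{equation}

Let $(y_i)$ be a dense sequence in $V$. The definition of $\sigma_\theta(V)$, applied to the sets $V\cap B(y_i,1/n)$ for $i\le n$, gives a radius $r_n<2^{-n}$ and points $x_{n,i}\in V\cap B(y_i,1/n)$ with $\pi(B(x_{n,i},r_n))^\theta\le r_n^{-t}$. The open set $W_n=K\cap\bigcup_{i\le n}B(x_{n,i},r_n)$ then satisfies
\begin{equation}\label{eq:W}
\N^q(W_n,r_n)\le n\,r_n^{-|q|t}\qquad\text{whenever }\theta q\ge0.
\end{equation}
For each $m$, the set
\[
\mathcal H_m=\bigcup_{n\ge m}\big\{\mu\in\pk;\ \mu(\overline V\setminus W_n)<2^{-m}\big\}
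\]
is open. It is also dense: given a finitely supported measure, take $n$ large and move each atom lying in $\overline V$ to a nearest point $x_{n,i}$. If $\mu\in\bigcap_m\mathcal H_m$, choose $n_m\ge m$ with $\mu(V\setminus W_{n_m})<2^{-m}$. By \eqref{eq:W}, the set $E=\bigcap_{m>l}W_{n_m}$ satisfies \eqref{eq:claim}.

Now take $\mu$ with support $K$ which satisfies the claim for both signs, for all $V$ in a countable base that includes $K$, and for all rational $t>\sigma_\theta(V)$. Note that $\sigma_q=|q|\sigma_\theta$ when $\theta q>0$, and that $\sigma_q(V)$ increases with $V$. The case $q=0$ is covered by $\theta=1$, because $\sigma_1\le0$ and $\sigma_0=0$. Using \eqref{eq:claim} with $V=K$ and $l\to\infty$, we get $\lbig(\mu)\le\sigma_q(K)$. Using it with $2^{-l}<\mu(V)$, we get $\lsmall(\mu)\le\inf_V\sigma_q(V)$.\qed

\end{document}
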